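\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\rca}{\mathrm{RCA}_0}
\newcommand{\rcas}{\mathrm{RCA}_0^*}
\newcommand{\wkls}{\mathrm{WKL}_0^*}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\SRT}{\mathrm{SRT}}
\newcommand{\crt}{\mathrm{CRT}^2_2}
\newcommand{\coh}{\mathrm{COH}}
\newcommand{\I}{\mathrm{I}^0_1}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\icoh}{\I\text{-}\coh}
\newcommand{\Sub}{\Sigma^0_2\text{-}\mathrm{Subset}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
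\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cod}{\mathrm{Cod}}
\newcommand{\Den}{\mathrm{Den}}

\title{Cohesiveness, stability and proof size\\ over a weak base theory: sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kołodziejczyk and Sun proved that $\crt$ closes the cut $\I$ under exponentiation and hence has non-elementary speedup over $\rcas$, whereas $\SRT^2_2$ is polynomially simulated by $\rcas$. We strengthen both results.

We show that $\crt$ also closes a second cut under exponentiation: it implies $\forall k\,(\RT^1_k\to\RT^1_{2^k})$. On $\forall\Pi^0_3$ sentences, this weaker principle polynomially simulates every theory that is verifiably conservative over $\rcas$ with iterated exponential blowup, including $\wkls+\RT^n_2$ for each $n$. Yet it is $\forall\Pi^0_4$-conservative over $\rcas$ and does not imply exponential closure of $\I$. The same holds for $\icoh$, which solves a problem of Kołodziejczyk and Sun.

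On the stable side, we extend the polynomial simulation to the pigeonhole principle for $\Sigma^0_2$ sets together with $\SRT^2_r$ for all $r$ such that $2^r\in\I$. This range of $r$ is the largest possible.
\end{abstract}

\section{Introduction}

Ramsey's theorem for pairs and most of its usual weakenings are $\forall\Pi^0_3$-conservative over $\rcas$, the base theory of Simpson and Smith \cite{ss} that lacks $\Sigma^0_1$ induction; see \cite{kky,fkk}. They can still be told apart by how much they shorten proofs. Kołodziejczyk, Wong and Yokoyama \cite{kwy} showed that $\RT^2_2$ has non-elementary speedup over $\rcas$, and Kowalik \cite{kowalik} showed that the chain-antichain principle has at most polynomial speedup.

Kołodziejczyk and Sun \cite{ks} placed the two halves of $\RT^2_2$ on opposite sides of this divide. The cohesive half, $\crt$, implies that the intersection $\I$ of all $\Sigma^0_1$-cuts is closed under exponentiation, and therefore has non-elementary speedup \cite[Theorem 3.1, Corollary 3.2]{ks}. The stable half, $\SRT^2_2$, is polynomially simulated by $\rcas$ \cite[Theorem 5.1]{ks}. They left open the case of $\icoh$, the cohesive set principle for families whose size lies in $\I$, for which they obtained speedup only in the presence of $\mathrm{ADS}$ \cite[Remark 3.5]{ks}.

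In this paper, we show that the speedup is already caused by a much weaker principle, and we determine its extent. Let $\PP\subseteq\I$ be the cut of those $k$ for which the infinite pigeonhole principle with $k$ colours holds, and let $\EP$ say that $\PP$ is closed under exponentiation. Both $\crt$ and $\icoh$ imply $\EP$. Our main result, Theorem \ref{thm:complete}, is that $\rcas+\EP$ polynomially simulates \emph{every} theory whose proofs of $\forall\Pi^0_3$ sentences can be translated into $\rcas$ with iterated exponential blowup, verifiably in elementary arithmetic. In particular, $\EP$, $\icoh$, $\crt$ and all $\RT^n_2$ with $n\ge2$ are polynomially equivalent on such sentences. Exponential closure of $\I$ cannot account for this, since $\icoh$ does not imply it. In fact $\icoh$, unlike $\crt$, is $\forall\Pi^0_4$-conservative over $\rcas$ (Theorem \ref{thm:cons}). The same method axiomatizes all $\forall\Pi^0_4$ consequences of $\wkls+\crt$ (Theorem \ref{thm:den}).

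We also extend the simulation of $\SRT^2_2$ beyond the consequences of $\RT^2_2$ (Theorem \ref{thm:stable}). It covers the pigeonhole principle for $\Sigma^0_2$ sets, and stable Ramsey's theorem for $r$ colours whenever $2^r\in\I$. For any larger $r$, stable Ramsey's theorem is provably false.

Several of our tools are classical. In place of the forcing interpretations of \cite{kowalik,ks}, we use reflection for cut-free proofs on a definable cut, in the tradition of Friedman, Pudlák and Visser (see \cite{pudlak,visser}), together with Kripke's notion of fulfilment (see \cite{putnam}). The conservation proofs are indicator arguments in the style of Paris \cite{paris}. Preserving a $\Pi^0_3$ formula in such an argument is an idea used over $\rca+\mathrm B\Sigma^0_2$ by Le Houérou, Patey and Yokoyama \cite{lpy}. The random colouring in Section \ref{sec:cut} and the tree construction in Section \ref{sec:stable} are adapted from \cite{ks}.

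After the preliminary Section \ref{sec:prelim}, we study $\PP$ in Section \ref{sec:cut}. The two simulation theorems occupy Sections \ref{sec:sim} and \ref{sec:stable}, and Section \ref{sec:cons} deals with conservativity.

\section{Preliminaries}\label{sec:prelim}

We write $\EA$ for $\mathrm I\Delta_0+\exp$ and $[m]$ for $\{0,\dots,m-1\}$. We put $2_0(y)=y$, $2_{x+1}(y)=2^{2_x(y)}$ and $2_x=2_x(1)$. The \emph{hull} of a nonempty finite set $B$ is $[\min B,\max B]$. A set is \emph{sparse} if its elements are at least $4$ and any two of them, $b<b'$, satisfy $2^b<b'$.

The theory $\rcas$ consists of $\Delta^0_1$ comprehension, $\Delta^0_0$ induction and $\exp$, and it proves $\mathrm B\Sigma^0_1$. Adding weak König's lemma gives $\wkls$. If $M$ is a proper exponentially closed cut in $L\vDash\EA$, then $(M,\cod(L/M))\vDash\wkls$, where $\cod(L/M)$ consists of the intersections of $L$-finite sets with $M$ \cite{ss}.

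A number $k$ is in $\I$ if every unbounded set has a $k$-element subset. Provably in $\rcas$, each unbounded set is enumerated increasingly by a $\Sigma^0_1$-cut, and $\I$ is the intersection of all $\Sigma^0_1$-cuts and is closed under multiplication; see \cite{ks}.

A colouring $f\colon[C]^2\to[r]$ of an unbounded set is \emph{stable} if every row $f(x,\cdot)$ is eventually constant on $C$. Besides Ramsey's theorem $\RT^n_k$, we consider the following principles.
\begin{itemize}[leftmargin=24mm]
\item[$\crt$:] Every $f\colon[\IN]^2\to2$ is stable on some unbounded set.
\item[$\SRT^2_r$:] Every stable $f\colon[\IN]^2\to[r]$ has an unbounded homogeneous set.
\item[$\coh_k$:] For all sets $(R_i)_{i<k}$ there is an unbounded set on which membership in each $R_i$ is eventually constant. Such a set is called \emph{cohesive}.
\item[$\icoh$:] $\coh_k$ holds for every $k\in\I$.
\item[$\Sub$:] Every $\Sigma^0_2$-definable class contains or is disjoint from some unbounded set.
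\end{itemize}
Both $\RT^n_k$ and $\crt$ apply equally to colourings of an arbitrary unbounded set \cite{fkk}. We handle $\Sigma^0_2$ formulas through the following normal form.

\begin{lemma}\label{lem:W}
$(\rcas)$ Let $\theta$ be bounded. Let $W_x=\{w_0<w_1<\dots\}$, where $w_0=x$ and $w_{i+1}$ is the least $s>w_i$, if any, such that $\forall y\le w_i\,\exists z\le s\,\neg\theta(x,y,z)$. Then $W_x$ is bounded if and only if $\exists y\,\forall z\,\theta(x,y,z)$.
\end{lemma}
\begin{proof}
If $y$ is a witness, then $W_x$ has at most one element $\ge y$. If there is no witness, then by $\mathrm B\Sigma^0_1$ the set $W_x$ has no greatest element.
\end{proof}

The sequence $(W_x)$ exists by $\Delta^0_1$ comprehension, and its definition is absolute for exponentially closed cuts containing the parameters.

We fix a Hilbert-style calculus and finite axiomatizations of the specific theories above. Other theories are assumed to have polynomial-time sets of axioms. A theory $T$ \emph{polynomially simulates} $S$ if $S$-proofs of $\forall\Pi^0_3$ sentences can be turned into $T$-proofs of the same sentences in polynomial time. Up to short proofs in $\rcas$, every such sentence $\psi$ has the form $\forall\bar u\,\neg\psi^-(\bar u)$, where $\psi^-$ is $\forall y\,\exists z\,\theta(\bar u,y,z)$, the formula $\theta$ is bounded, and $\bar u$ may contain variables of both sorts.

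We use the following standard facts, for which see \cite[Chapter V.5]{hp} and \cite{pudlak}. Tableaux are cut-free, work with negation normal forms, and close on an atom and its negation.
\begin{enumerate}[(F1)]
\item For some polynomial $q$, $\EA$ proves: if a set of formulas containing the equality axioms has a refutation of size $s$ and $2_{q(s)}$ exists, then it has a closed tableau of size at most $2_{q(s)}$.
\item If $T\supseteq\EA$ proves that a formula defines a cut $J$, then $T$-proofs of ``$2_s$ exists and lies in $J$'' can be built in time polynomial in $s$.
\item There is an elementary satisfaction relation for bounded formulas with finite sets as values of set variables. It yields a truth definition for $\forall\Pi^0_3$ sentences, and $\rcas$-proofs of ``$\psi$ is true $\leftrightarrow\psi$'' can be built in polynomial time.
\item Given a proof or a closed tableau, an $\EA$-proof that it is one can be built in polynomial time.
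\end{enumerate}
The constructions in (F2)--(F4) can be verified in $\EA$.

\section{Cohesiveness and the pigeonhole cut}\label{sec:cut}

\begin{definition}
Let $\PP=\{k:\RT^1_k\}$, and let $\EP$ be the sentence $\forall k\,(k\in\PP\to2^k\in\PP)$.
\end{definition}

Part (b) of the next lemma is a local form of the way $\mathrm B\Sigma^0_2$ makes cohesive sets strongly cohesive \cite{hs}. Binary digits are used as an instance of cohesiveness in \cite{sun}.

\begin{lemma}\label{lem:P}
$(\rcas)$
\begin{enumerate}[(a)]
\item $\PP$ is a cut closed under multiplication, and $\PP\subseteq\I$.
\item If $k\in\PP$ and $C$ is cohesive for $(R_i)_{i<k}$, then membership in all the $R_i$ is constant on a single final segment of $C$.
\item If $k\in\PP$, then $\coh_k$ is equivalent to $2^k\in\PP$.
\item $\SRT^2_2$ implies $\PP=\I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Clearly $\PP$ is closed downwards and contains $2$. A colouring into $[k]\times[k']$ can be made constant one coordinate at a time. If $A$ is unbounded and has no $k$-element subset, then $x\mapsto|A\cap[x]|$ refutes $\RT^1_k$.

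(b) Otherwise, unboundedly many $y\in C$ are separated from their successor in $C$ by some $R_i$. Colour each such $y$ by the least such $i$. An unbounded colour class contradicts cohesiveness.

(c) Given $c\colon\IN\to[2^k]$, apply $\coh_k$ to the $k$ binary digits of $c$, and use (b). Conversely, apply $\RT^1_{2^k}$ to $y\mapsto\{i<k:y\in R_i\}$.

(d) Suppose that $k\in\I$ and all colour classes of $c\colon\IN\to[k]$ are bounded. Colour $\{x,y\}$ according to whether $c(x)=c(y)$. This colouring is stable, and $c$ must be injective on any unbounded homogeneous set. That contradicts $k+1\in\I$.
\end{proof}

The assertion about $\I$ in the following theorem is \cite[Theorem 3.1]{ks}. We include it because one matrix handles both cuts.

\begin{theorem}\label{thm:two}
$\rcas+\crt$ proves that both $\PP$ and $\I$ are closed under exponentiation.
\end{theorem}
\begin{proof}
Let $k\ge2$ and $\ell=2k$. A \emph{rectangle} for $g\colon[2^k]\times[2^k]\to2$ is a pair of $\ell$-element sets $U,V$ such that $g(u,\cdot)$ is constant on $V$ for each $u\in U$. The proportion of matrices that have a rectangle is at most
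\[\binom{2^k}{\ell}^2\,2^{\ell-\ell^2}\le\frac{2^\ell}{(\ell!)^2}<1.\]
Fix $g$ with no rectangle.

Suppose that $k\in\PP$, so $\ell\in\PP$, and that all colour classes of $c\colon\IN\to[2^k]$ are bounded. Then $c$ takes at least $\ell$ values on every unbounded set. Otherwise, numbering these values in order of first appearance would refute $\RT^1_\ell$. Let $f(x,y)=g(c(x),c(y))$ be stable on the unbounded set $C$, and choose $\ell$ elements of $C$ with distinct colours. By Lemma \ref{lem:P}(b), their rows are constant on a common final segment of $C$. Choosing $\ell$ elements with distinct colours in that segment gives a rectangle, a contradiction.

Now suppose that $k\in\I$ and that $A$ is unbounded with no subset of size $2^k$. Define $f$ on $A$ as before, using the injection $c(x)=|A\cap[x]|$. Let $f$ be stable on an unbounded $C\subseteq A$, enumerated as $\{x_i:i\in J\}$. There is $j\in J$ with $2j\notin J$, for otherwise $\{i:2^i\in J\}$ would be a $\Sigma^0_1$-cut omitting $k$. Since $\ell\in\I$, the cut $J$ is closed under adding $\ell$. So for each $i<j$, the row of $x_i$ is constant on a block $\{x_s:j+u\ell\le s<j+(u+1)\ell\}$ of $C$, and necessarily $u<\lfloor j/\ell\rfloor$. By $\mathrm B\Sigma^0_1$, the map sending $i$ to the least such $u$ is a finite function. Hence $\ell$ rows share a block, and again we have a rectangle.
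\end{proof}

\begin{corollary}\label{cor:EP}
Over $\rcas$, the principle $\EP$ follows from each of $\crt$, $\icoh$ and $\exists\ell\,(2^\ell\notin\I\wedge\coh_\ell)$. Moreover, $\RT^2_2$ implies $\icoh$.
\end{corollary}
\begin{proof}
The case of $\crt$ is Theorem \ref{thm:two}, and that of $\icoh$ follows from Lemma \ref{lem:P}(a),(c). If $2^\ell\notin\I$ and $\coh_\ell$ holds, then $\ell\notin\PP$ by (c). So $\coh_k$ holds for all $k\in\PP$, and (c) gives $\EP$. Finally, $\RT^2_2$ implies both $\PP=\I$ and $\EP$, hence $\icoh$.
\end{proof}

\section{Polynomial simulation: the cohesive case}\label{sec:sim}

\begin{definition}
A theory $S$ is \emph{tower-conservative} if, for some polynomial $p$, $\EA$ proves: whenever $2_{p(s)}$ exists, every $\forall\Pi^0_3$ sentence with an $S$-proof of size at most $s$ has an $\rcas$-proof of size at most $2_{p(s)}$.
\end{definition}

\begin{theorem}\label{thm:complete}
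\begin{enumerate}[(a)]
\item $\rcas+\EP$ polynomially simulates every tower-conservative theory.
\item For each $n\ge2$, the theory $\wkls+\RT^n_2$ is tower-conservative.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:equiv}
For $n\ge 2$, the theories
\[\rcas+\EP,\qquad\rcas+\icoh,\qquad\rcas+\crt,\qquad\wkls+\RT^n_2\]
polynomially simulate one another. Each has non-elementary speedup over $\rcas$ on $\Delta_0(\exp)$ sentences.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:EP}, all four lie between the first and the last, so Theorem \ref{thm:complete} applies. The speedup of the third is \cite[Corollary 3.2]{ks}, and the simulations transfer it to the others.
\end{proof}

\paragraph{Fulfilment.}
Call a formula \emph{simple} if it has the form $\forall\bar u\,\exists V\,\forall y\,\exists z\,\delta$ with $\delta$ bounded, allowing dummy quantifiers. Its free variables will be assigned numbers and finite sets. A finite set $C$ \emph{fulfils} $\forall y\,\exists z\,\delta$ if $\forall y\le b\,\exists z\le b'\,\delta$ holds for all $b<b'$ in $C$. This property passes to subsets of $C$.

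\begin{lemma}\label{lem:tab}
$(\EA)$ Let $\Gamma$ be a finite set of simple formulas with parameters, and let $B$ be a finite sparse set such that all number parameters are at most $\min B$. Let $1\le\ell_0<\dots<\ell_h\le|B|$, with $\ell_{i+1}>\ell_i+h$ for $i<h$. Assume that each $\forall\bar u\,\exists V\,\pi(\bar u,V)$ in $\Gamma$ has the following property.
\begin{itemize}
\item[$(*)$] If $i<h$, $C\subseteq B$, $|C|\ge\ell_{i+1}$, and $\bar u$ consists of finite sets and numbers $\le\min C$, then for some $V\subseteq[0,\max B]$, a subset of $C$ of size $\ell_i$ fulfils $\pi(\bar u,V)$.
\end{itemize}
Then $\Gamma$ has no closed tableau of size at most $h$.
\end{lemma}
\begin{proof}
We follow a branch of a tableau of size at most $h$. After $j$ steps we have a set $C\subseteq B$ with $|C|\ge\ell_{h-j}$ and values for the free variables met so far, with all number values at most $\min C$. Each formula on the branch will be of one of four kinds:
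\begin{enumerate}[(i)]
\item a member of $\Gamma$ with some, possibly none or all, of $\bar u$ instantiated, the number terms having values $\le\min C$;
\item a formula $\forall y\,\exists z\,\delta$ fulfilled by $C$;
\item a formula $\exists z\,\delta$ with a witness $\le\min C$;
\item a true bounded formula.
\end{enumerate}
These conditions survive shrinking $C$. New variables not introduced by an existential rule get the value $0$ or $\emptyset$. By sparseness, deleting the first $h$ elements of $C$ makes $\min C$ bound the value of every term of size at most $h$ in the current variables.

For a universal rule applied to (i), delete $h$ elements. For the existential rule applied to (i), use $(*)$. For (ii), delete $h$ elements to bound the term substituted for $y$, and one more to bound a witness $z$. For (iii), assign the witness to the new variable. For (iv), choose a true disjunct at a branching; at a bounded existential quantifier, assign a witness and delete $h$ elements. The other rules preserve truth.

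All objects involved have elementary bounds, so the induction on $j$ is available in $\EA$. All literals on the resulting branch are true, so the branch is open.
\end{proof}

\paragraph{Simple axioms.}
There is a finite set $\Gamma_0$ of simple sentences that implies $\wkls$ and always satisfies $(*)$. Indeed, the basic axioms, the equality axioms and bounded induction can be written as universal closures of true bounded formulas, and every sparse set fulfils $\exp$. For bounded $\varphi_0,\varphi_1$, add the simple sentence saying that for all parameters there is $V$ such that, for all $x,s$,
\begin{align*}
\varphi_0(x,s)\wedge\forall s'\le s\,\neg\varphi_1(x,s')&\to x\in V,\\
\varphi_1(x,s)\wedge\forall s'\le s\,\neg\varphi_0(x,s')&\to x\notin V.
\end{align*}
For $(*)$, put $x\le\max B$ into $V$ if the least $s\le\max B$ satisfying $\varphi_0\vee\varphi_1$ exists and satisfies $\varphi_0$.

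These sentences give $\Sigma^0_1$ separation and so $\Delta^0_1$ comprehension. They also give weak König's lemma. Separate the nodes whose left child has an extension at some level where the right child has none from those with the symmetric property, and follow the preferred children. For each $m$, bounded induction shows that the first $m$ nodes visited extend to level $m$. By compactness, finitely many of our sentences suffice for $\Gamma_0$.

Next, consider a statement asking, for all $\bar u$, for an unbounded $V$ that satisfies one of finitely many $\Pi^0_1$ conditions. We write it in the simple form
\begin{equation}\label{eq:form}
\forall\bar u\,\exists V\,\forall y\,\exists z\,(2^y<z\wedge z\in V\wedge\text{one of the conditions holds below }y).
\end{equation}
The bound $z$ makes codes of subsets of $[y]$ available, so the conditions may involve counting. To check $(*)$, it suffices to find $V\subseteq C$ of size $\ell_i$ for which one of the conditions holds below $\max V$. The set $V$ then serves as the fulfilling set as well. Ramsey's theorem has this form.

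\begin{lemma}\label{lem:start}
$(\rcas)$ Let $\psi$ be a false $\forall\Pi^0_3$ sentence, let $m\in\I$, and let $b$ be a number. For some values of $\bar u$, there is a sparse $m$-element set, lying above $b$ and the number parameters, that fulfils $\psi^-(\bar u)$.
\end{lemma}
\begin{proof}
Fix $\bar u$ such that $\forall y\,\exists z\,\theta$ is true. Start with a large enough $b_0$, and let $b_{i+1}$ be the least number above $2^{b_i}$ that bounds witnesses for all $y\le b_i$. By $\mathrm B\Sigma^0_1$ the set of all $b_i$ is unbounded, so it has an $m$-element subset. Finally, replace the set parameters by sufficiently long initial segments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
(a) Lemmas \ref{lem:tab} and \ref{lem:start}, with $\ell_i=1+i(h+1)$, show that $\rcas$ proves:
\begin{equation}\label{eq:refl}
\text{if $\Gamma_0\cup\{\psi^-\}$ has a closed tableau of size $h\in\I$, then $\psi$ is true.}
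\end{equation}
By (F1), there is a polynomial $q$ such that an $\rcas$-proof of $\psi$ of size $m$ yields such a tableau of size at most $2_{q(m)}$, if this number exists. Fix $c$ such that $\EA$ proves $q(2_x)\le2_{x+c}$ whenever $2_x$ exists. In $\rcas+\EP$, the class $J=\{x:2_x\text{ exists and lies in }\PP\}$ is a cut.

Let $S$ be tower-conservative with polynomial $p$. Given an $S$-proof of $\psi$ of size $s$, we output the following proof in $\rcas+\EP$. Verify the given proof by (F4), and prove $2_{p(s)+c}\in J$ by (F2). Infer that $\psi$ has an $\rcas$-proof of some size $m\le2_{p(s)}$. Then $q(m)\in J$, so $2_{q(m)}\in\PP\subseteq\I$. By \eqref{eq:refl}, $\psi$ is true, and (F3) gives $\psi$. All this takes polynomial time.

(b) Fix $d\ge2$ such that $\EA$ proves that every $2$-colouring of the $n$-tuples from a set of size $2_d(\ell)$ has a homogeneous set of size $\ell$. Take $\ell_i=2_{di}(h+1)$, so that $\ell_h\le2_{(d+1)h}$. The two lemmas show that $\rcas$ proves: if $\Gamma_0\cup\{\RT^n_2,\psi^-\}$ has a closed tableau of size $h$ and $2_{(d+1)h}\in\I$, then $\psi$ is true.

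Now reason in $\EA$. By (F1), a proof of $\psi$ in $\wkls+\RT^n_2$ of size $s$ yields such a tableau with $h\le2_{q'(s)}$, for a fixed polynomial $q'$, provided that this number exists. Facts (F4), (F2) and (F3) turn it into an $\rcas$-proof of $\psi$ of size polynomial in $h$, and so at most $2_{q'(s)+O(1)}$.
\end{proof}

\section{Polynomial simulation: the stable case}\label{sec:stable}

\begin{theorem}\label{thm:stable}
$\rcas$ polynomially simulates the theory
\[\wkls+\Sub+\forall r\,(2^r\in\I\to\SRT^2_r).\]
\end{theorem}

Neither of the two added principles is provable in $\rca+\RT^2_2$; see \cite{gs} for the first and \cite{cjs} for the second. We start by checking that no more colours are possible.

\begin{lemma}
$\rcas$ proves that $\SRT^2_r$ implies $2^r\in\I$.
\end{lemma}
\begin{proof}
Assume $\SRT^2_r$ with $r\ge1$. Colourings depending only on the smaller argument are stable, so $r\in\PP\subseteq\I$. Suppose that $A$ is unbounded with no subset of size $2^r$, and let $c(x)=|A\cap[x]|$. Let $f(x,y)<r$ be the highest binary position at which $c(x)$ and $c(y)$ differ, or $0$ if they are equal. Each row is nondecreasing, so it changes fewer than $r$ times. As $r\in\I$, the colouring is stable. But no triple with $c(x)<c(y)<c(z)$ is homogeneous, and every unbounded set contains such a triple.
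\end{proof}

The next lemma takes the place of \cite[Lemma 4.6]{ks} and needs no stability assumption.

\begin{lemma}\label{lem:step}
$(\EA)$ Let $s,m\ge1$ and $|C|\ge s^2m$, and let $(W_x)_{x\in C}$ be finite sets. One of the following holds.
\begin{enumerate}[(i)]
\item There are subsets $C_1<\dots<C_s$ of $C$ and $x_i\in C_i$ such that $W_{x_i}$ meets $[\min C_j,\max C_j)$ whenever $i<j$.
\item There are $m$-element subsets $X<Y$ of $C$ such that $W_x$ is disjoint from $[\min Y,\max Y)$ for all $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $s$ successive blocks $C_i$ of size $sm$. If (i) fails, there is $i$ such that for each $x\in C_i$, the set $W_x$ misses $[\min C_j,\max C_j)$ for some $j>i$. The same $j$ works for at least $m$ elements $x$.
\end{proof}

\begin{lemma}\label{lem:finite}
$(\EA)$ Let $a\ge3$, $\ell=2^a$ and $|C|\ge2^{a^4}$.
\begin{enumerate}[(a)]
\item For all finite sets $(W_x)_{x\in C}$ there is an $\ell$-element $V\subseteq C$ such that either each $W_x$, $x\in V$, meets all gaps of $V$ after $x$, or each meets at most $a$ of them. Here a gap after $x$ is an interval $[y,y')$ with $x\le y$ and $y,y'$ consecutive in $V$.
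\item If $1\le r\le a$ and $f\colon[C]^2\to[r]$, there is an $\ell$-element $V\subseteq C$ that is homogeneous or \emph{alternating}. The latter means that $f(\min V,y)\ne f(\min V,y')$ for all consecutive $y,y'$ in $V\setminus\{\min V\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Lemma \ref{lem:step} with $s=2\ell$ to $C$, then to each of the sets $X,Y$ obtained, and so on for $a$ rounds. There is room for this since $s^{2a}\le2^{a^4}$. If (i) ever occurs, take $V=\{x_1,x_3,\dots,x_{2\ell-1}\}$. Otherwise we get a binary tree of sets whose $2^a$ leaves are singletons. Let $V$ be their union. The elements of $V$ above a given $x\in V$ lie in at most $a$ sets $Y$ branching off the path to $x$. The set $W_x$ misses all gaps within each of these, which leaves at most $a$ gaps.

(b) Let $W_x$ consist of those $y>x$ in $C$ for which $f(x,\cdot)$ changes value between $y$ and its successor in $C$. Apply Lemma \ref{lem:step} with $s=\ell$ to a subset of size $\ell^3m$. In case (i), the row of $x_1$ has at least $\ell$ maximal constant runs, which gives an alternating set. In case (ii), we get $X<Y$ of size $\ell m$ with every row from $X$ constant on $Y$. Since $r\le\ell$, we can shrink them to size $m$ so that $f$ is constant on $X\times Y$.

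Iterate this for $ra$ rounds, using $\ell^{3ra}\le2^{a^4}$. If no alternating set appears, the tree has $\ell^r$ leaves. We finish as in \cite{eh}. For the set $Z$ of leaves below a node, let $w_i(Z)$ be the largest size of an $i$-homogeneous subset. Then $\prod_{i<r}w_i(Z)\ge|Z|$ by induction: when two siblings are joined in colour $i$, their values $w_i$ add, and every other $w_j$ is at least the maximum of its two values. At the root, some $w_i$ is therefore at least $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $k$ be a new free variable. Let $\Gamma$ consist of $\Gamma_0$ and the following statements, written in the form \eqref{eq:form}.
\begin{enumerate}[(S1)]
\item For each $X$ there is an unbounded $V$ such that $X$ has at least $k$ elements below $\min V$ or has no element $\ge\min V$.
\item For each $(W_x)$ there is an unbounded $V$ such that either each $W_x$, $x\in V$, meets all gaps of $V$ after $x$, or each meets at most $k$ of them.
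\item For each $r\ge1$ and each $r$-colouring of pairs there is an unbounded $V$ that is homogeneous, is alternating, or has at most $2^r$ elements.
\end{enumerate}
In (S3), any set is read as a colouring by using $0$ as the default value.

The set $\Gamma$ implies the theory in question. By (S1), $k\in\I$. So in (S2) the sets $W_x$, $x\in V$, are all unbounded or all bounded, which gives $\Sub$ by Lemma \ref{lem:W}. If the colouring in (S3) is stable and $2^r\in\I$, then $V$ must be homogeneous.

We claim that $\rcas$ proves: if $\Gamma\cup\{\psi^-\}$ has a closed tableau of size $h$ and $2_3(4h)\in\I$, then $\psi$ is true. Put
\[a_0=2^{4h},\qquad a_{i+1}=a_i^4,\qquad\ell_i=2^{a_i},\qquad k=\ell_0.\]
Then $a_h=2^{4h\cdot4^h}\le k$, so $\ell_h\le2^k=2_3(4h)$. If $\psi$ is false, Lemma \ref{lem:start} gives a sparse $B$ above $k$, of size $\ell_h$, fulfilling $\psi^-$.

It remains to check $(*)$. For (S1), take $k+1$ successive blocks of size $\ell_i$ in $C$. Let $V$ be a block whose hull misses $X$ if there is one, and the last block otherwise. For (S2), use Lemma \ref{lem:finite}(a) and $a_i\le k$. For (S3), use Lemma \ref{lem:finite}(b) if $r\le a_i$, and any $\ell_i$-element subset if $r>a_i$. Lemma \ref{lem:tab} now proves the claim.

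Given a proof of $\psi$ of size $s$ in our theory, verify it in $\rcas$ by (F4). By (F2), prove that $2_{q(s)+5}\in\I$, where the polynomial $q$ comes from (F1) and accounts for the fixed derivation of our axioms from $\Gamma$. Infer that there is a closed tableau of size $h\le2_{q(s)}$. As $2_3(4h)\le2_{q(s)+5}$, the claim and (F3) give $\psi$.
\end{proof}

\begin{remark}
The threshold for $\coh_\ell$ lies in the same place. By Lemma \ref{lem:P}, the theory in Theorem \ref{thm:stable} proves $\coh_\ell$ whenever $2^\ell\in\I$. By Corollaries \ref{cor:EP} and \ref{cor:equiv}, assuming $\coh_\ell$ for even one larger $\ell$ gives non-elementary speedup. That assumption is consistent by Corollary \ref{cor:noclosure} below.
\end{remark}

Our argument does not reach beyond $\Sigma^0_2$ sets.

\begin{question}
Does Theorem \ref{thm:stable} hold with $\Sigma^0_n$ in place of $\Sigma^0_2$ for every $n$?
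\end{question}

\section{Conservativity}\label{sec:cons}

By \cite[Corollary 3.4]{ks}, $\crt$ is not $\Pi_4$-conservative over $\rcas$. We now show that its speedup does not depend on this.

\begin{theorem}\label{thm:cons}
$\wkls+\icoh$, and hence $\wkls+\EP$, is $\forall\Pi^0_4$-conservative over $\rcas$.
\end{theorem}

By Lemma \ref{lem:W}, preserving a $\Pi^0_3$ formula in a cut means keeping a family of sets bounded. The \emph{queries} of a family $\F$ are its members and all singletons. A sequence $\W=(W_x)$ is \emph{admissible} if each $W_x$ is bounded and has no element below $x$.

\begin{lemma}\label{lem:cut}
Let $L\vDash\EA$. Let $B_0\supseteq B_1\supseteq\dots$ be nonempty $L$-finite sparse sets and let $\F_0\subseteq\F_1\subseteq\dots$ be $L$-finite families. Suppose that every query of every $\F_i$ misses the hull of some $B_j$. Then $M=\{x:\exists i\;x\le\min B_i\}$ is a proper exponentially closed cut, each $B_i\cap M$ is unbounded in $M$, and $X\cap M$ is bounded in $M$ for each query $X$.
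\end{lemma}
\begin{proof}
The query $\{\min B_i\}$ shows that $\min B_j>2^{\min B_i}$ for some $j$. All $\min B_j$ with $j\ge i$ lie in $B_i$, so $B_i\cap M$ is unbounded in $M$ and $M\subseteq[0,\max B_i]$. If $X$ misses the hull of $B_j$, then $X\cap M$ lies below $\min B_j$.
\end{proof}

\begin{lemma}\label{lem:collect}
$(\rcas)$ Let $\W$ be admissible and $A$ unbounded. Suppose that each final segment of $A$ has a nonempty finite subset with a given $\Delta^0_1$ property $Q$. Then for some $b$, every query of $\W$ misses the hull of a subset of $A\cap[b]$ with property $Q$.
\end{lemma}
\begin{proof}
Take subsets $B<B'$ of $A$ with property $Q$. They deal with all singletons and all $W_x$ with $x>\max B$. For each $x\le\max B$, there is a subset with property $Q$ whose hull misses $W_x$. By $\mathrm B\Sigma^0_1$, these can be found below a common bound.
\end{proof}

\paragraph{Rank.}
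Define the \emph{rank} of a finite set by letting $\rk_\F(B)=0$ exactly when $B=\emptyset$, and
\[\rk_\F(B)\le n+1\iff\begin{array}{l}\text{for some query $X$ of $\F$, we have $\rk_\F(B\cap U)\le n$}\\ \text{for all intervals $U$ disjoint from $X$.}\end{array}\]
This is an elementary function, it is monotone in $B$, and it depends only on the intersections of members of $\F$ with the hull of $B$. Singletons have rank $1$. Induction on $\rk_\F(B)$ gives $\rk_\F(B\cup B')\le\rk_\F(B)+\rk_\F(B')$. So for $s\ge1$, we can cut any finite set greedily into successive \emph{pieces}: some full ones of rank exactly $s$, followed by a remainder of smaller rank.

Given sets $(R_j)_{j<t}$ and a sparse $C$, let $D_j(C)$ consist of the numbers $y+1$ such that $y\in C$ and $R_j$ separates $y$ from its successor in $C$. Let $\D(C)=\{D_j(C):j<t\}$.

\begin{lemma}\label{lem:rank}
For each standard $n\ge1$ there is a standard $N$ such that $\EA$ proves the following. Suppose that $B$ is sparse, $\F$ contains all subsets of $B$ of size at most $t$, and $\rk_\F(B)\ge N$. Then for all $(R_j)_{j<t}$ there is $C\subseteq B$ with $\rk_{\F\cup\D(C)}(C)\ge n$.
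\end{lemma}
\begin{proof}
For $n=1$, take $N=1$. If $N$ works for $n$, we show that $2N+4$ works for $n+1$. Cut $B$ into pieces of rank $2N+2$. There are at least $t+1$ full pieces $P_0,\dots,P_t$. Otherwise, the maxima of the full pieces would form a query showing $\rk_\F(B)\le2N+3$.

For $j<t$, one of $P_j\cap R_j$ and $P_j\setminus R_j$ has rank at least $N$. Apply the inductive hypothesis to it, obtaining $C_j$. Also cut $P_t$ into pieces of rank $N$, and apply the hypothesis to each full piece $Q$, obtaining $C_Q$. Let $C$ be the union of all the $C_j$ and $C_Q$. If $C'$ is one of these parts, then $\D(C)$ and $\D(C')$ agree on the hull of $C'$. So $\rk_{\F\cup\D(C)}(C')\ge n$.

It suffices to show that each query misses the hull of some part. The query $D_j(C)$ misses the hull of $C_j$. A query of $\F$ misses an interval $U$ with $\rk_\F(P_t\cap U)\ge2N+1$. Such a $U$ meets at least three pieces of $P_t$, so it contains a full one, $Q$, and hence the hull of $C_Q$.
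\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Take a countable model of $\rcas$ satisfying $\forall x\,\exists y\,\forall z\,\theta$, where $\theta$ is bounded and may have parameters of both sorts. We need a model of $\wkls+\icoh$ in which this formula holds for some parameters.

The sequence $\W$ from Lemma \ref{lem:W} is admissible. By Lemma \ref{lem:collect} and external induction, every unbounded set has finite subsets of $\W$-rank at least $n$ for each standard $n$. So in a countable elementary extension, with first-order part $L$, there is a finite sparse $B_0$ of nonstandard $\W$-rank above the number parameters. Let $\F_0=\{W_x\cap[0,\max B_0]:x\le\max B_0\}$.

We build a sequence $(B_i,\F_i)$ as in Lemma \ref{lem:cut}, keeping $\rk_{\F_i}(B_i)$ nonstandard. Each of the following countably many tasks is attended to infinitely often.
\begin{enumerate}[(i)]
\item For an $L$-finite $X$: if $X$ is a query of $\F_i$, intersect $B_i$ with an interval disjoint from $X$, lowering the rank by at most $1$.
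\item For an $L$-finite sequence $(R_j)_{j<t}$: let $\F'$ be $\F_i$ together with all subsets of $B_i$ of size at most $t$. If $\rk_{\F'}(B_i)$ is nonstandard, choose $C\subseteq B_i$ maximizing $\rk_{\F'\cup\D(C)}(C)$ and pass to $(C,\F'\cup\D(C))$. The new rank is nonstandard by Lemma \ref{lem:rank}.
\end{enumerate}
Let $M$ be the resulting cut. Then $(M,\cod(L/M))$ satisfies $\wkls$. By Lemmas \ref{lem:cut} and \ref{lem:W}, it satisfies $\forall x\,\exists y\,\forall z\,\theta$ with the set parameters restricted to $M$.

Consider an instance of $\coh_t$ with $t$ in the cut $\I$ of this structure, and a stage $i$ at which its code is treated in (ii). Every query $X$ of $\F'$ is bounded in $M$, either by Lemma \ref{lem:cut} or because $t+1\in\I$. So $X$ misses an interval that starts in $M$ and ends above $M$. By external induction, every $L$-finite set that is unbounded in $M$ has $\F'$-rank at least $n$ for each standard $n$. This applies to $B_i$, so a set $C$ was chosen at that stage. Each $D_j(C)$ is bounded in $M$, and thus $C\cap M$ is cohesive.
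\end{proof}

\begin{corollary}\label{cor:noclosure}
$\wkls+\icoh$ does not prove that $\I$ is closed under $k\mapsto k^{\log k}$, let alone under exponentiation.
\end{corollary}
\begin{proof}
Let $k$ be nonstandard in a countable $L\vDash\mathrm{PA}$. Let $B_0$ be sparse of size $k^{\log k}$ and lie above that number, and let $\F_0$ consist of all subsets of $[0,\max B_0]$ of size at most $k$. A subset of $B_0$ of rank $n$ has fewer than $(k+1)^n$ elements, so $B_0$ has nonstandard rank. The construction above gives a model with $k\in\I$ and $k^{\log k}\notin\I$.
\end{proof}

\paragraph{The $\forall\Pi^0_4$ consequences of $\crt$.}
For $f\colon[C]^2\to2$ and $x\in C$, let $D^f_x(C)$ consist of the numbers $y+1$ such that $x<y\in C$ and $f(x,\cdot)$ changes value between $y$ and its successor in $C$. Let $\D^f(C)$ be the family of these sets. For finite sparse $B$, call $(B,\F)$ \emph{$0$-dense} if $B\ne\emptyset$, and \emph{$(n+1)$-dense} if both of the following hold:
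\begin{enumerate}[(D1)]
\item each query of $\F$ misses an interval $U$ such that $(B\cap U,\F)$ is $n$-dense;
\item for each $f\colon[B]^2\to2$ there is $C\subseteq B$ such that $(C,\F\cup\D^f(C))$ is $n$-dense.
\end{enumerate}
Density is elementary, and it is preserved by enlarging $B$ and by replacing $\F$ with any family of subsets of its members. Let $\Den_n$ be the $\forall\Pi^0_4$ sentence saying that if $\W$ is admissible, then every unbounded sparse set has a finite subset $B$ with $(B,\W)$ $n$-dense.

\begin{theorem}\label{thm:den}
Over $\rcas$, the sentences $\Den_n$, $n\in\omega$, axiomatize the $\forall\Pi^0_4$ consequences of $\wkls+\crt$.
\end{theorem}
\begin{proof}
The sentence $\Den_0$ is trivial. We derive $\Den_{n+1}$ from $\Den_n$ in $\wkls+\crt$. Fix an admissible $\W$ and an unbounded sparse $A$. By Lemma \ref{lem:collect}, $A\cap[b]$ satisfies (D1) for all large $b$. Suppose that (D2) fails for every $b$. Restrictions of counterexamples are counterexamples, so weak König's lemma gives $f\colon[A]^2\to2$ whose restriction to each $A\cap[b]$ is one. Let $f$ be stable on an unbounded $C\subseteq A$. The sets $W_x\cup D^f_x(C)$, with $D^f_x(C)=\emptyset$ for $x\notin C$, form an admissible sequence. By $\Den_n$, some $C\cap[b]$ is $n$-dense with respect to it, hence with respect to $\W\cup\D^f(C\cap[b])$. This contradicts the choice of $f$.

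Conversely, start the proof of Theorem \ref{thm:cons} from a model of all the $\Den_n$, and maintain nonstandard density in place of nonstandard rank. Use (D1) for task (i), and replace task (ii) by an application of (D2) to each $L$-finite colouring of $[B_0]^2$. By Lemma \ref{lem:cut}, the colouring is stable on $C\cap M$ for the set $C$ chosen. So the cut satisfies $\crt$ together with the given $\Pi^0_3$ formula.
\end{proof}

\begin{question}
Do finitely many of the sentences $\Den_n$ imply the rest over $\rcas$?
\end{question}

\end{document}
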